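\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\rt}{\widetilde r}
\newcommand{\sL}{s_\Lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{A Rate-Optimal Residual-Based Test for\\ Structural Changes in Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We test the constancy of the loadings in a large factor model whose errors are dependent over time and across units. We construct a residual-based block permutation test whose size error has an explicit finite-sample bound, valid for any number and strength of factors. The test detects changes in the average loading at the rate $(NT)^{-1/2}$, and changes in an unknown direction at the rate $N^{-1/4}T^{-1/2}$. The number of factors may be over-specified, and the factors may be weak or have mean zero. We also find the minimax detection rates for every relative growth of $N$ and $T$. If temporal dependence decays like $k^{-\alpha}$ at lag $k$, with $\alpha>3/2$, they are $(NT)^{-1/2}+T^{-\alpha}$ and $N^{-1/4}T^{-1/2}+T^{-\alpha/2}$, respectively.

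\medskip
\noindent\textbf{JEL Classification:} C12, C14, C38.

\noindent\textbf{Keywords:} Factor model; structural change; permutation test; minimax rate; serial correlation; weak factors.
\end{abstract}

\section{Introduction}

A factor model describes $N$ time series, observed over $T$ periods, by a few common variables. Most uses of the model require the loadings to be constant, and many tests of this hypothesis exist. Those of \citet{BE}, \citet{CDG}, \citet{HI}, \citet{BKW} and \citet{BDH} are designed for abrupt breaks and detect changes of size $T^{-1/2}$. Pooling over the cross section gives faster rates. The kernel tests of \citet{SW17,SW20}, with bandwidth $h\to0$, reach $N^{-1/4}T^{-1/2}h^{-1/4}$. The Fourier test of \citet{FHW} reaches $(NT)^{-1/2}$ for changes in a cross-sectional average of the loadings. The theory of these pooled tests excludes serially correlated errors.

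The closest work to ours is \citet{PSY}, henceforth PSY. Their residual-based kernel statistic allows both serial and cross-sectional dependence, and they state its null and local limits for any fixed number of fitted factors $\rt$ that is at least the true number $r$. Their bandwidth conditions force $T^{1/2}\ll N\ll T^{3/2}$. Their detection rate is $(NT)^{-1/2}h^{-1/4}$, and it slows to $N^{-1/2}h^{1/4}$ when the factors have mean zero. They also require strong factors. PSY leave zero-mean factors and weak factors as open problems. More recently, \citet{LTWX} have developed a general theory of principal components with $\rt>r$, for serially independent errors and proportional $N$ and $T$.

We make four contributions. First, we bound the size error of a new test in finite samples (Theorem \ref{t:size}). The bound does not involve the number of fitted factors, the factor strength or a long-run variance. Under the dependence condition of PSY it vanishes for all $N=O(T^4)$, and for all $N$ after a random projection. We also show that the over-specification theorem of PSY fails as stated (Proposition \ref{p:ex}), so a different argument is needed here.

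Second, the test detects the alternatives of PSY at the rate $(NT)^{-1/2}$, and changes in an unknown direction at the rate $N^{-1/4}T^{-1/2}$ (Theorem \ref{t:local}). This removes the factor $h^{-1/4}$ from the rates of PSY and of Su and Wang. It also extends the rate of Fu, Hong and Wang to serially correlated errors and to $\rt>r$. The theorem allows zero-mean and weak factors, which answers both questions of PSY.

Third, the test is consistent against global changes for every $\rt$ (Theorem \ref{t:global}).

Fourth, we ask whether these rates can be improved, and whether they can hold for all $N$. The answer to both questions is no. Theorem \ref{t:minimax} gives matching upper and lower bounds over the whole range of $N$ and $T$.

Several of our tools are borrowed. Estimating weights on a held-out sample follows \citet{FL}. Block permutations for change-point problems appear in \citet{Kirch}. Our statistic is a bias-corrected distance correlation in the sense of \citet{SR13,SR14}, and we analyse its power by the two-moment method of \citet{KBW}. The dependence measure and its projection arguments are from \citet{Wu}. The split of a change into parts inside and outside the loading space is used by \citet{KWZ}. Our lower bounds use the mixture method of \citet{IS}. \citet{LGS} showed, for changes in a Gaussian mean, that unknown temporal dependence adds a term to the minimax rate. Our second terms have a similar origin, but our null processes must be stationary with prescribed decay.

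Section \ref{s:test} defines the test, Section \ref{s:theory} states the results, and Section \ref{s:concl} concludes. Appendix A compares the tests, states the technical lemmas and proves the main results. Appendix B proves the lemmas.

\textit{Notation.} We write $\|A\|$ and $\|A\|_2$ for the Frobenius and spectral norms, $\langle\cdot,\cdot\rangle$ for the Frobenius inner product, and $s_k(A)$ for the $k$th largest singular value. Let $M_A=I-A(A^\top A)^{-1}A^\top$, $|X|_q=(E\|X\|^q)^{1/q}$, $[T]=\{1,\dots,T\}$ and $v=N^{-1/2}(1,\dots,1)^\top$. A bar denotes an average. The constants $c,C>0$ may change from line to line. Limits are taken as $N,T\to\infty$ along arbitrary sequences of models. Statement numbers in PSY refer to the arXiv version.

\section{The Null Hypothesis and the Test Statistic}\label{s:test}

\subsection{Hypotheses}

We observe
\[
x_t=\Lambda_tf_t+\eps_t\in\mathbb R^N,\qquad t\in[T],
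\]
where $f_t\in\mathbb R^r$ and the loading matrices $\Lambda_t$ are nonrandom. The null hypothesis is $\mathbb H_0$: $\Lambda_t=\Lambda$ for all $t\in[T]$.

\subsection{The Test Statistic}

Choose a number of blocks $n\ge4$, a bandwidth $h\in(0,1]$ and a noise level $\eta\in(0,1]$. Put $p=\lfloor T/(n+1)\rfloor$, choose an integer gap $1\le\ell\le p/2$, and let
\[
I_j=\{jp+\ell+1,\dots,(j+1)p\},\qquad j=0,\dots,n.
\]
Each block has $m=p-\ell$ dates, and $\Av_j$ denotes the average over $t\in I_j$. Choose also $1\le\rt\le\min(N,m)$.

\medskip\noindent\textbf{Step 1 (perturbation).} Set $y_t=x_t+\eta\xi_t$, where the $\xi_t$ are i.i.d.\ $N(0,I_N)$ and independent of the data.

\medskip\noindent\textbf{Step 2 (residuals).} For $k\le\rt$, let the diagonal matrix $D_k$ hold the $k$ largest eigenvalues of $\Av_0[y_ty_t^\top]$, and let $W_k$ hold corresponding orthonormal eigenvectors. The estimated factors and residuals are $z_t=D_k^{-1/2}W_k^\top y_t$ and $\widehat\eps_t=(I-W_kW_k^\top)y_t$. For $j\in[n]$ compute
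\[
R_j^{(k)}=\Av_j[\widehat\eps_tz_t^\top]\,\Av_j[z_tz_t^\top]^{-1},\qquad S_j=N^{-1}\Av_j[y_ty_t^\top].
\]
The inverses exist almost surely.

\medskip\noindent\textbf{Step 3 (kernel statistic).} Define the $n\times n$ circulant matrix
\[
K_{ij}=\frac1n\sum_{-n/2<k\le n/2,\ k\ne0}w_k\cos\frac{2\pi k(i-j)}n,\qquad w_k=\frac1{1+h^2k^2}.
\]
Put $A=K-\bar w(I-\mathbf 1\mathbf 1^\top/n)$ with $\bar w=\tr K/(n-1)$. Then $A$ lies in the space $\mathcal U$ of symmetric matrices with zero diagonal and zero row sums. Its nonzero eigenvalues are among the $w_k-\bar w$, and $\sum_kw_k\le\pi/h$. Hence
\begin{equation}\label{e:A}
\|A\|_2\le1,\qquad\|A\|^2\le\pi/h,\qquad\bar w\le C/(nh).
\end{equation}
For a sequence of matrices $Y=(Y_1,\dots,Y_n)$, let $\Gamma_{ij}=\langle Y_i,Y_j\rangle$, and let $\Pi\Gamma$ be the orthogonal projection of $\Gamma$ on $\mathcal U$. With $0/0=0$, set
\[
Z(Y)=\sqrt{\frac{n(n-3)}2}\,\frac{\langle A,\Gamma\rangle}{\|A\|\,\|\Pi\Gamma\|},\qquad
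\cL=\max\Big\{Z(S),\ \max_{k\le\rt}Z(v^\top R^{(k)}),\ \max_{k\le\rt}Z(R^{(k)})\Big\}.
\]
Adding a common matrix to all the $Y_j$ does not change $Z(Y)$.

\medskip\noindent\textbf{Step 4 (calibration).} Recompute $\cL$ after each of $B$ independent uniform permutations of blocks $1,\dots,n$, keeping block $0$ in place. Rank the original value among all $B+1$ values in decreasing order, breaking ties at random. Let $\widehat p$ be this rank divided by $B+1$. Reject at level $\gamma\in(0,1)$ if $\widehat p\le\gamma$.

\section{The Properties of the Test Statistic}\label{s:theory}

\subsection{Basic Assumptions}

Throughout, $\zeta_t=(f_t^\top,\eps_t^\top)^\top$ is a square-integrable measurable function of $(e_t,e_{t-1},\dots)$, where the $e_t$ are i.i.d. The function does not depend on $t$, but it may depend on $(N,T)$. Let $\zeta_k^*$ be $\zeta_k$ with $e_0$ replaced by an independent copy, and define
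\[
\delta_q(k)=\sup_{\|u\|=1}|u^\top(\zeta_k-\zeta_k^*)|_q,\qquad
\Delta=\frac1\eta\Big\{\frac n\pi\Big(N+\max_t\|\Lambda_t\|^2\Big)\sum_{k>\ell}k\,\delta_2^2(k)\Big\}^{1/2}.
\]
The following assumptions are used for the power results.

\begin{assumption}\label{a:dep}
The numbers $r$ and $\rt$ are bounded. For constants $\alpha>1$ and $c_0,C_0>0$:

(a) $\sup_{\|u\|=1}|u^\top\zeta_0|_4\le C_0$, and $\delta_4(k)\le C_0(1+k)^{-\alpha}$ for $k\ge0$;

(b) $\Sigma_f=E(f_tf_t^\top)\succeq c_0I$ and $E(\eps_tf_t^\top)=0$.
\end{assumption}

\begin{assumption}\label{a:tune}
$nh\to\infty$, $n^2/T\to0$, $\Delta\to0$ and $\gamma(B+1)\ge1$.
\end{assumption}

\begin{assumption}\label{a:weak}
Let $\sL=s_r(\Lambda)$, and let $\mathcal E_0$ be the $m\times N$ matrix of errors in block $0$. Then $\sL\to\infty$ and $N+\|\mathcal E_0\|_2^2=o_P(m\sL^2)$.
\end{assumption}

Assumption \ref{a:dep} follows from Assumptions 3 and 4(a)--(b) of PSY, which take $\alpha>3$. We do not use their Assumption 4(c) on cross-sectional sums of products of errors. Under Assumption \ref{a:dep}, if $\max_t\|\Lambda_t\|^2=O(N)$, then
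\begin{equation}\label{e:Delta}
\Delta^2\le C\eta^{-2}Nn\,\ell^{2-2\alpha}.
\end{equation}
Assumption \ref{a:tune} allows a fixed bandwidth, in which case $n$ may diverge arbitrarily slowly.

Lemma \ref{l:mom} shows that Assumption \ref{a:weak} holds for strong factors, and more generally when $\sL^2\gg1+N/\sqrt m$. If $\|\mathcal E_0\|_2^2=O_P(N+m)$, it reduces to $\sL^2\gg1+N/m$. This is the type of condition that \citet{BN} need for consistency of principal components with weak loadings.

\subsection{Null Distribution}

\begin{theorem}\label{t:size}
Under $\mathbb H_0$, for all $N$, $T$, $r$, $\rt$, $B$ and $\gamma$,
\[
\Big|P(\widehat p\le\gamma)-\frac{\lfloor\gamma(B+1)\rfloor}{B+1}\Big|\le\Delta .
\]
The same bound holds if $\cL$ is replaced by any measurable function of the blocks $(y_t)_{t\in I_j}$, $0\le j\le n$.
\end{theorem}

The theorem needs no fourth moments, no lower bound on a variance, and no relation between $\rt$ and $r$. The perturbation in Step 1 turns an $L^2$ approximation by independent blocks into an approximation in total variation. For this reason the behaviour of spurious principal components does not matter.

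For example, suppose that $\alpha>3$ and $\max_t\|\Lambda_t\|^2=O(N)$, and take
\begin{equation}\label{e:default}
h=1,\qquad n=\lceil\log T\rceil,\qquad\ell=\lceil p/\log T\rceil,\qquad\eta=1 .
\end{equation}
Only a vanishing fraction of the sample falls outside blocks $1,\dots,n$, and \eqref{e:Delta} gives $\Delta\to0$ whenever $N=O(T^4)$. If $N=O(T^2)$, which covers the range of PSY, one may take $\eta=1/T$ instead.

For larger $N$, apply the test to $\Phi x_t$, where $\Phi$ is an independent, uniformly distributed $N'\times N$ matrix with orthonormal rows. By conditioning on $\Phi$ and Jensen's inequality, the bound then holds with $N+\|\Lambda\|^2$ multiplied by $N'/N$. Size can therefore be controlled for every $N$.

We next explain why we do not build on the limit theorem of PSY. Let $\widehat u_t$ be $v^\top$ times the residual vector from full-sample principal components with $\rt$ factors. For a bounded kernel $\mathcal K$, their statistic satisfies
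\[
TNh\,L_{NT}=\frac1T\sum_{t,s}\mathcal K\Big(\frac{t-s}{Th}\Big)\widehat u_t\widehat u_s .
\]
Their Theorem 2 asserts that $h^{-1/2}(TNh\,L_{NT}-\sigma^2)$ is asymptotically normal for every fixed $\rt\ge r$. Here $\sigma^2$ is the long-run variance of $v^\top M_\Lambda\eps_t$.

\begin{proposition}\label{p:ex}
Let $N$ be even, $N/T\to0$, $r=1$ and $\lambda_i=(-1)^i$. Let $f_t\sim N(0,1)$ and $\eps_t\sim N(0,I+vv^\top)$ be independent of each other and over $t$. Then $\sigma^2=2$, but with $\rt=2$ we have $TNh\,L_{NT}\to_P0$ for every bandwidth sequence.
\end{proposition}

With $N\asymp T^{0.9}$ and $h=(NT)^{-1/5}$, this model satisfies Assumptions 1--4 of PSY, yet the centred statistic tends to $-\infty$. The second principal component removes the direction $v$ on which the statistic is built. \citet{LTWX} exclude such spikes by assumption. The proposition does not concern the case $\rt=r$ or the studentized statistic of PSY. By Theorem \ref{t:size}, $L_{NT}$ computed from the perturbed blocks can be calibrated by Step 4 for any $\rt$.

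\subsection{Asymptotic Local Power}

Fix constants $c_1,C_1>0$, and let $\theta>0$. We call a sequence of matrices $(\nu_t)_{t\in[T]}$ \emph{$(\theta,h)$-regular} if
\[
\max_t\|\nu_t\|\le\theta\qquad\text{and}\qquad\sum_{t<T}\|\nu_{t+1}-\nu_t\|\le C_1\theta/h .
\]
We call it \emph{$\theta$-dispersed} if $T^{-1}\sum_t\|\nu_t-\bar\nu\|^2\ge c_1\theta^2$. With $h=1$, regularity covers smooth changes and any bounded number of breaks. A small $h$ allows of the order of $1/h$ breaks or oscillations.

Let $V$ be either $v$ or $I_N$, and let $d\in\{1,N\}$ be its number of columns. The first choice describes a change in the average loading. The second describes a change in an unknown direction outside the loading space.

\begin{theorem}\label{t:local}
Let Assumptions \ref{a:dep}--\ref{a:weak} hold, with $\rt\ge r$. Suppose that $\Lambda_t=\Lambda+G_t$, where $(G_t)$ is $(\theta,h)$-regular, $(V^\top M_\Lambda G_t)$ is $\theta$-dispersed and $\theta=o(\sL)$. If
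\[
T\theta^2\big/\sqrt{d/h}\to\infty,
\]
then $P(\widehat p\le\gamma)\to1$.
\end{theorem}

The threshold depends neither on $E(f_t)$ nor on the strength of the factors. To compare it with earlier rates, let the $i$th row of $G_t$ be $a\,g_i(t/T)^\top$, where $\int_0^1g_i=0$ and the $g_i$ have uniformly bounded variation. Write $G(\tau)$ for the matrix with rows $g_i(\tau)^\top$. Then $N^{-1/2}v^\top M_\Lambda G(\tau)$ is the weighted average $N^{-1}\sum_i(1-a_i)g_i(\tau)^\top$ that appears in Theorem 3 of PSY. Taking $\theta\asymp a\sqrt N$ in Theorem \ref{t:local} gives the following.

\begin{corollary}\label{c:psy}
Let Assumptions 2, 3 and 4(a)--(b) of PSY hold. Let $N=O(T^4)$, let $\rt\ge r$ be fixed, and let $a\to0$. Use the tuning \eqref{e:default} with $\gamma(B+1)\ge1$. The power tends to one in each of the following cases:

(a) $\liminf N^{-1}\int_0^1\|v^\top M_\Lambda G(\tau)\|^2d\tau>0$ and $(NT)^{1/2}a\to\infty$;

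(b) $\liminf N^{-1}\int_0^1\|M_\Lambda G(\tau)\|^2d\tau>0$ and $N^{1/4}T^{1/2}a\to\infty$.
\end{corollary}

In particular, the power tends to one at the rates in Theorem 3 and Proposition 2 of PSY whenever the shift in their normal limit is positive.

\subsection{Global Power}

The statistic $Z(S)$ covers large changes, as well as changes inside the loading space.

\begin{theorem}\label{t:global}
Let Assumptions \ref{a:dep} and \ref{a:tune} hold, with $\max_t\|\Lambda_t\|^2=O(N)$. Suppose that, for some nonrandom matrix $\Sigma_*$, the sequence $N^{-1}(\Lambda_t\Sigma_f\Lambda_t^\top-\Sigma_*)$ is $(\theta,h)$-regular and $\theta$-dispersed. If $T\theta^2\sqrt h\to\infty$, then $P(\widehat p\le\gamma)\to1$ for every $\rt\ge1$.
\end{theorem}

A fixed $\theta$ gives global consistency. By contrast, Theorem 4 of PSY requires $\rt$ to be smaller than the number of factors in a constant-loading representation of the alternative.

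\subsection{Optimal Detection Rates}

Fix $\rt$, $\alpha$ and the constants $c_0,c_1,C_0,C_1$. We take $c_0,c_1$ small enough and $C_0,C_1$ large enough to accommodate the models in the lower bounds; absolute constants suffice.

Let $\cP_0$ be the class of null models with $1\le r\le\rt$ that satisfy Assumption \ref{a:dep}, $\sL^2\ge c_0N$ and $\|\Lambda\|^2\le C_0N$. For an integer $J\ge1$, let $\cP_1$ consist of the models obtained from $\cP_0$ by putting $\Lambda_t=\Lambda+G_t$, where $(G_t)$ is $(a\sqrt N,1/J)$-regular and $(V^\top M_\Lambda G_t)$ is $a\sqrt N$-dispersed. Thus $a$ is the size of the change per series, and $J$ measures its complexity over time.

A sequence $a\to0$ is \emph{detectable} if there are tests $\varphi$, possibly randomized, with
\[
\sup_{\cP_0}E\varphi+\sup_{\cP_1}E(1-\varphi)\to0 .
\]
We call $\rho$ the \emph{minimax rate} if $a$ is detectable when $a/\rho\to\infty$ and is not detectable when $a/\rho\to0$.

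\begin{theorem}\label{t:minimax}
Let $\alpha>3/2$ and $N,T\to\infty$. The minimax rate is as follows.

(a) For $V=I_N$, $J=o(\sqrt T)$ and arbitrary $N$,
\[
\rho=J^{1/4}N^{-1/4}T^{-1/2}+(J/T)^{\alpha/2}.
\]

(b) For $V=v$, fixed $J$ and arbitrary $N$,
\[
\rho=(NT)^{-1/2}+T^{-\alpha}.
\]

(c) For $V=v$, $J=o(\sqrt T)$ and $N=o(T^{2\alpha-2}J^{1-2\alpha})$,
\[
\rho=J^{1/4}(NT)^{-1/2}.
\]
\end{theorem}

The rates in (a) and (c) are attained by the test of Section \ref{s:test} with $h=1/J$, after a random projection in (a) if $N$ is very large. For (b) with $N>T$, we compare the matrices $v^\top R_j^{(k)}$ with a nonrandom threshold. The tuning depends on $\alpha$, $J$ and $a/\rho$.

We make three comments. First, for fixed $J$ the rate $(NT)^{-1/2}$ is attainable exactly when $N=O(T^{2\alpha-1})$, and $N^{-1/4}T^{-1/2}$ exactly when $N=O(T^{2\alpha-2})$. So the power of $T$ in \eqref{e:Delta} cannot be improved.

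Second, putting $J=1/h$ in (c) and in the first term of (a) gives the rates of PSY and of Su and Wang. In the stated ranges those rates are optimal for changes with $1/h$ oscillations, and our test attains them too.

Third, the second term in (a) is already forced by Gaussian moving-average errors that are independent across $i$. The second term in (b) uses errors with common random coefficients. We do not claim that it persists if Assumption 4(c) of PSY is added.

\section{Conclusion}\label{s:concl}

A block permutation test built on out-of-sample residuals controls size under dependence in both dimensions, whatever the number and strength of the factors. It attains the best possible detection rates for changes in the average loading and in an unknown direction, except at extremely large $N$. There we have given modified tests that attain the minimax rates.

The test is randomized and, like that of PSY, is analysed under stationary factors and errors. Our power results give rates and not limiting power functions, and we report no numerical study. The minimax rate remains open when $J$ is of order $\sqrt T$ or larger, and for $V=v$ when $J$ diverges and $N$ lies beyond the range in (c).

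\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\bigskip\noindent{\Large\bf Appendix A}

\section{Relevant Tests}

The entries for earlier tests follow the survey in Appendix A.1 of PSY. Rates are sizes per series, for changes of fixed complexity.

\begin{center}\small
\begin{tabular}{llcl}
\hline
Test & Rate & Serial dependence & $\rt>r$\\
\hline
Chen et al.; Han and Inoue & $T^{-1/2}$ & yes & no\\
Su and Wang & $N^{-1/4}T^{-1/2}h^{-1/4}$ & no & not studied\\
Fu, Hong and Wang & $(NT)^{-1/2}$ & no & no\\
PSY, $E(f_t)\neq0$ & $(NT)^{-1/2}h^{-1/4}$ & yes & see Proposition \ref{p:ex}\\
PSY, $E(f_t)=0$ & $N^{-1/2}h^{1/4}$ & yes & see Proposition \ref{p:ex}\\
This paper, average loading & $(NT)^{-1/2}$ & yes & yes\\
This paper, unknown direction & $N^{-1/4}T^{-1/2}$ & yes & yes\\
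\hline
\end{tabular}
\end{center}

\section{Some Technical Lemmas}

\begin{lemma}\label{l:mom}
Under Assumption \ref{a:dep}, for nonrandom vectors $a_t$ and $b_t$,
\[
\Var\Big(\sum_t(a_t^\top\zeta_t)(b_t^\top\zeta_t)\Big)\le C\sum_t\|a_t\|^2\|b_t\|^2 .
\]
Moreover, $\|\mathcal E_0\|_2^2=O_P(m+N\sqrt m)$.
\end{lemma}

\begin{lemma}\label{l:couple}
There are vectors $\zeta_t^\circ$, equal to $\zeta_t$ on $I_0$, whose blocks $(\zeta^\circ_t)_{t\in I_j}$, $0\le j\le n$, are i.i.d. For $t=jp+k\in I_j$ and $\|u\|=1$,
\begin{equation}\label{e:couple}
|u^\top(\zeta_t-\zeta_t^\circ)|_2^2\le2\sum_{i\ge k}\delta_2^2(i).
\end{equation}
Let $y_t^\circ=\Lambda_tf_t^\circ+\eps_t^\circ+\eta\xi_t$. The joint laws of $(y_t)$ and $(y_t^\circ)$ on $\bigcup_jI_j$ are within total variation distance $\Delta$.
\end{lemma}

\begin{lemma}\label{l:perm}
If $\gamma(B+1)\ge1$ and $x>0$, then $P(\widehat p>\gamma)\le P(\cL<x)+2(2\rt+1)/(\gamma x^2)$.
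\end{lemma}

\begin{lemma}\label{l:disc}
There are $c,C>0$, depending only on $c_1$ and $C_1$, with the following property. Let $nh\ge C$ and $n^2\le T$, let $(\nu_t)$ be $(\theta,h)$-regular and $\theta$-dispersed, and put $\mu_j=\Av_j\nu_t$. Then
\begin{equation}\label{e:signal}
\max_{j\in[n]}\|\mu_j\|\le\theta,\qquad\sum_{j=1}^n\|\mu_j-\bar\mu\|^2\ge\sum_{i,j=1}^nK_{ij}\langle\mu_i,\mu_j\rangle\ge cn\theta^2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{l:quad}
Let $Y_j=\mu_0+\mu_j+\chi_j+\varrho_j$ for $j\in[n]$, where $\mu_0,\dots,\mu_n$ are nonrandom, \eqref{e:signal} holds, and the pairs $(\chi_j,\varrho_j)$ are independent. Suppose that $nh\to\infty$ and $E\chi_j=0$. Suppose also that, uniformly in $j$, $|\varrho_j|_2=o(\theta)$ and $\|\Cov(\operatorname{vec}\chi_j)\|=o(n\theta^2\sqrt h)$. Then $Z(Y)\to_P\infty$.
\end{lemma}

\begin{lemma}\label{l:exp}
Let Assumptions \ref{a:dep} and \ref{a:weak} hold, with $\Sigma_f=I$, $\rt\ge r$ and $n/m\to0$. Let $\Lambda_t=\Lambda+G_t$ with $\max_t\|G_t\|\le\theta=o(\sL)$, where $\theta=0$ is allowed. Compute $R_j^{(r)}$ from $(y_t^\circ)$. Uniformly over realizations of block $0$ in an event whose probability tends to one, the following holds conditionally on block $0$. With probability $1-O(n/m)$,
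\[
V^\top R_j^{(r)}=\mu_0+V^\top M_\Lambda\Av_j[G_t]\,\Xi+\chi_j+\varrho_j\qquad\text{for all }j\in[n].
\]
Here $\mu_0$ and the orthogonal matrix $\Xi$ depend only on block $0$, and the pairs $(\chi_j,\varrho_j)$ are independent. Moreover, $E\chi_j=0$, $\Cov(\operatorname{vec}\chi_j)\preceq Cm^{-1}I$ and $\max_j|\varrho_j|_2\le o(1)\,\theta$.
\end{lemma}

\begin{lemma}\label{l:chol}
Let $L\ge1$, and let $\Upsilon$ be a symmetric array on $\mathbb Z^2$ that vanishes for $|t-s|>L$. Suppose that $|\Upsilon(t,s)|\le\kappa$, where $8(L+1)\kappa\le1$. There is a unique array $\beta$, vanishing unless $0\le t-s\le L$, such that
\[
|\beta(t,s)|\le2\kappa,\qquad(I+\beta)(I+\beta)^\top=I+\Upsilon .
\]
The map $\Upsilon\mapsto\beta$ is measurable and commutes with time shifts. Row $t$ of $\beta$ depends only on the entries $\Upsilon(u,s)$ with $s\le u\le t$. If two such arrays differ by at most $\epsilon$ in each entry, and agree at $(u,s)$ whenever $\max(u,s)>t_0$, then
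\[
|\beta(t,s)-\beta'(t,s)|\le2\epsilon\,2^{-(t-t_0)_+/L}.
\]
\end{lemma}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{t:size}]
Under $\mathbb H_0$ the blocks of $(y_t^\circ)$ are i.i.d. For these data the $B+1$ values of the statistic are exchangeable \citep[cf.][]{HG}. To see this, apply one more independent uniform permutation to blocks $1,\dots,n$. This leaves the law of the data unchanged and makes the $B+1$ orderings i.i.d.\ uniform. With random tie-breaking, the rank is therefore uniform on $[B+1]$. By Lemma \ref{l:couple}, replacing $y^\circ$ by $y$ changes the rejection probability by at most $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex}]
Since $\lambda\perp v$, we have $\sigma^2=\Var(v^\top\eps_t)=2$. The matrix $\Sigma=E(x_tx_t^\top)=\lambda\lambda^\top+vv^\top+I$ has eigenvalues $N+1,2,1,\dots,1$. Let $\widehat\Sigma=T^{-1}\sum_tx_tx_t^\top$. The data are Gaussian and $N/T\to0$, so $\|\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}-I\|_2\to_P0$. As $\Sigma\succeq I$, it follows that $\|\widehat\Sigma^{-1}-\Sigma^{-1}\|_2\to_P0$.

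Let $w$ be the projection of $v$ on the orthogonal complement of the two leading eigenvectors of $\widehat\Sigma$. By Weyl's inequality, the eigenvalues of $\widehat\Sigma^{-1}$ on this complement are uniformly $1+o_P(1)$. Thus $\widehat\Sigma^{-1}w=w+o_P(1)$. Projecting the relation $\widehat\Sigma^{-1}v=v/2+o_P(1)$ gives $\widehat\Sigma^{-1}w=w/2+o_P(1)$. Hence $\|w\|\to_P0$. Since $\widehat u_t=w^\top x_t$, we get $\|\widehat u\|^2/T=w^\top\widehat\Sigma w\to_P0$.

Multiplying the $x_t$ by independent random signs changes neither their joint law nor $w$. Averaging over these signs shows that $TNh\,L_{NT}$ has conditional second moment at most $3\sup\mathcal K^2\,(\|\widehat u\|^2/T)^2$, given $(|\widehat u_t|)_t$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By Lemma \ref{l:couple} and $\Delta\to0$, we may work with $y^\circ$. Replacing $(f_t,\Lambda_t)$ by $(\Sigma_f^{-1/2}f_t,\Lambda_t\Sigma_f^{1/2})$ changes only the constants, so assume $\Sigma_f=I$. Note that $nm\asymp T$ and $n/m\to0$.

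Condition on block $0$ and apply Lemma \ref{l:exp}. The sequence $\nu_t=V^\top M_\Lambda G_t\Xi$ is $(\theta,h)$-regular and $\theta$-dispersed, so Lemma \ref{l:disc} gives \eqref{e:signal}. The matrix $\chi_j$ has $dr$ entries, so
\[
\|\Cov(\operatorname{vec}\chi_j)\|\le C\sqrt d/m=o(n\theta^2\sqrt h).
\]
Lemma \ref{l:quad} yields $\cL\ge Z(V^\top R^{(r)})\to_P\infty$, and Lemma \ref{l:perm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Work again with $y^\circ$, and put $\nu_t=N^{-1}(\Lambda_t\Sigma_f\Lambda_t^\top-\Sigma_*)$. The $S_j$ are independent, and $ES_j=\mu_0+\Av_j\nu_t$ with $\mu_0$ free of $j$. Lemma \ref{l:mom}, applied to each entry of $S_j$ with $\eta\xi_t$ included in the error, gives
\[
E\|S_j-ES_j\|^2\le\frac C{mN^2}\max_t\big(N+\|\Lambda_t\|^2\big)^2\le\frac Cm=o(n\theta^2\sqrt h).
\]
The Frobenius norm of a covariance matrix is at most its trace. Lemmas \ref{l:disc} and \ref{l:quad}, with $\varrho_j=0$, give $Z(S)\to_P\infty$. Now apply Lemma \ref{l:perm}.
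\end{proof}

\begin{proof}[Proof of Theorem \ref{t:minimax}: upper bounds]
Our earlier results hold along arbitrary sequences of models, and hence uniformly over $\cP_0$ and $\cP_1$. Put $N_0=T^{2\alpha-2}J^{1-2\alpha}$, so that $N_0\gg T^{\alpha-3/2}$.

\emph{Parts (a) and (c).} In (a) we have $\rho^2\asymp T^{-1}\sqrt{J/\min(N,N_0)}$. Let $\tau\to\infty$ so slowly that
\[
\tau\le\log T,\qquad\tau J=o(\sqrt T),\qquad\tau^\alpha=o(a^2/\rho^2),
\]
and, in (c), $\tau^{2\alpha}N\le N_0$. Take
\[
h=1/J,\quad n=\lceil\tau J\rceil,\quad\ell=\lfloor p/2\rfloor,\quad\eta=1,\quad N'=\min\big(N,\lfloor\tau^{-2\alpha}N_0\rfloor\big).
\]
If $N'<N$, which can happen only in (a), replace $x_t$ by $\Phi x_t$ with $\Phi$ as in Section 3.2. Given $\Phi$, Assumption \ref{a:dep} holds with the same constants.

For a fixed unit vector $u$ and $\epsilon\in(0,1)$, Lemma 2.2 of \citet{DG} gives
\[
P\big(|(N/N')\|\Phi u\|^2-1|>\epsilon\big)\le2e^{-N'\epsilon^2/12}.
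\]
When $N'<N$ we have $N'\gg\log T$. We use a union bound and polarization. With probability tending to one, $\sqrt{N/N'}\,\Phi$ then preserves the inner products among all columns of $\Lambda$, $G_t$, $G_t-\bar G$ and $G_{t+1}-G_t$, up to $o(1)$ times the product of their norms. Because $\sL^2\asymp\|\Lambda\|^2\asymp N$, this implies, uniformly in $t$,
\[
\|M_{\Phi\Lambda}\Phi(G_t-\bar G)\|^2=(N'/N)\|M_\Lambda(G_t-\bar G)\|^2+o(a^2N').
\]
So the projected model belongs to a class of the same form, in dimension $N'$, with different constants and $\theta\asymp a\sqrt{N'}$.

In either case \eqref{e:Delta} gives $\Delta^2\le CN'n^{2\alpha-1}T^{2-2\alpha}\le C/\tau$. Assumption \ref{a:weak} holds by Lemma \ref{l:mom}, and $\theta=o(\sL)$ because $a\to0$. Finally,
\[
T\theta^2/\sqrt{d/h}\ge c\,\tau^{-\alpha}a^2/\rho^2\to\infty .
\]
By Theorems \ref{t:size} and \ref{t:local}, the sum of the worst-case errors has upper limit at most $\gamma$. A diagonal argument over $\gamma\downarrow0$ gives detectability.

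\emph{Part (b).} If $N\le T$, use (c). Suppose that $N>T$. Take $h=1/J$, $\eta=1$, $\ell=\lfloor p/2\rfloor$, and a fixed $n$ large enough for Lemma \ref{l:disc}. Put $\theta=a\sqrt N$ under $\cP_1$ and $\theta=0$ under $\cP_0$. We use the notation of the proof of Lemma \ref{l:exp}.

Lemma \ref{l:mom} gives
\[
\|E_0\|_2^2=O_P(m+N\sqrt m+m\theta^2),\qquad\|E_0^\top F_0\|=O_P(\sqrt{Nm}+m\theta).
\]
By Weyl's inequality, the number of eigenvalues of $\Av_0[y_ty_t^\top]$ above $c_0^2N/2$ equals $r$ with probability tending to one. We may therefore treat $r$ as known, and again normalize $\Sigma_f=I$. By \eqref{e:W} and \eqref{e:Q},
\[
\|Q-M_\Lambda\|_2\le\frac{2\big(\|E_0^\top F_0\|\,\|\Lambda\|+\|E_0\|_2^2\big)}{s_r^2(\mathbf Y_0)}=O_P\big(T^{-1/2}+\theta/\sqrt N\big).
\]

Let $q_t=v^\top Qy_t=v^\top Q(G_tf_t+\eps_t)$. Mark with $\circ$ the quantities computed from $y^\circ$; these use the same block $0$, and hence the same $Q$, $\Psi$ and $H$. Write $\|\cdot\|_{(j)}$ for the root mean square over $I_j$, and put $\epsilon=T^{1/2-\alpha}$. By \eqref{e:couple},
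\[
\|f-f^\circ\|_{(j)}+\|v^\top M_\Lambda(\eps-\eps^\circ)\|_{(j)}+N^{-1/2}\|\eps-\eps^\circ\|_{(j)}=O_P(\epsilon).
\]
Since $\|\Psi\|_2=O_P(N^{-1/2})$ and $N>T$, it follows that
\[
\|u-u^\circ\|_{(j)}=O_P(\epsilon),\qquad\|q-q^\circ\|_{(j)}=O_P\big(\epsilon(\theta+\sqrt{N/T})\big).
\]
By independence from block $0$, we also have $\|q^\circ\|_{(j)}=O_P(1+\theta)$ and $\Av_j[u_t^\circ u_t^{\circ\top}]\to_PI$.

Formula \eqref{e:R} and the Cauchy--Schwarz inequality now show that $v^\top R_j^{(r)}$ differs from its coupled version by $O_P(\sqrt NT^{-\alpha})+o_P(\theta)$. Combining this with Lemma \ref{l:exp},
\[
v^\top R_j^{(r)}=\mu_0+v^\top M_\Lambda\Av_j[G_t]\,\Xi+O_P(\sqrt N\rho)+o_P(\theta).
\]
Reject if $\max_j\|v^\top(R_j^{(r)}-R_1^{(r)})\|>\sqrt{Na\rho}$. Under $\cP_0$ the left side is $O_P(\sqrt N\rho)$. Under $\cP_1$, by \eqref{e:signal}, it is at least $ca\sqrt N$ with probability tending to one. Since $a/\rho\to\infty$, both errors vanish.
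\end{proof}

\begin{proof}[Proof of Theorem \ref{t:minimax}: lower bounds]
It suffices to find two mixtures of models whose total variation distance tends to zero, such that the first has mass $1-o(1)$ on $\cP_0$ and the second has mass at least $c$ on $\cP_1$. Every test then satisfies $c\inf_{\cP_1}E\varphi\le\sup_{\cP_0}E\varphi+o(1)$.

Passing to subsequences, we may assume that one term of $\rho$ is the larger throughout. Rescaling $a$, we may verify the conditions of $\cP_1$ with $2a\sqrt N$ in place of $a\sqrt N$. We take $r=1$ and $f_t\equiv1$. (Multiplying each observation by an independent random sign gives the same bounds with a zero-mean factor.) Under each alternative, $x_t=\lambda+a\,\mathbf g_t+e_t$ with $e_t$ i.i.d.\ $N(0,I_N)$.

\emph{Step 1: the first terms of $\rho$.} Let $\lambda_i=(-1)^i$, and let the null be $x_t=\lambda+e_t$. Split $[T]$ into $J$ intervals whose lengths differ by at most one. Let $\psi_t$ be $1$ on the first half of each interval and $-1$ on the second half. On the $k$th interval put $\mathbf g_t=\psi_t\mathbf b_k$, where the $\mathbf b_k$ are independent. They are uniform on $\{-1,1\}^N$ if $V=I_N$, and uniform on $\{-\mathbf 1,\mathbf 1\}$ if $V=v$.

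Then $\|\mathbf g_t\|=\sqrt N$, the variation is at most $4J\sqrt N$, and $\|\bar{\mathbf g}\|=o(\sqrt N)$. Also $T^{-1}\sum_t\|V^\top M_\lambda\mathbf g_t\|^2=N-O_P(1)$. So the prior has mass $1-o(1)$ on $\cP_1$.

Let $\mathbf g'$ be an independent copy of $\mathbf g$. Using $\cosh x\le e^{x^2/2}$, the second moment of the likelihood ratio is
\[
E\exp\Big(a^2\sum_t\mathbf g_t^\top\mathbf g_t'\Big)\le\Big\{\cosh\frac{2a^2NT}{dJ}\Big\}^{dJ}\le\exp\frac{2a^4N^2T^2}{dJ}.
\]
This tends to one if $a=o\big((dJ)^{1/4}(NT)^{-1/2}\big)$.

\medskip
In the next two steps we use an integer $L\ge2$ and the weights $\pi_k=\sqrt{2/L}\,\sin(\pi k/L)$ for $0\le k\le L$, with $\pi_k=0$ otherwise. They satisfy
\[
\sum_k\pi_k^2=1,\qquad\sum_k(\pi_k-\pi_{k-1})^2\le2\pi^2/L^2 .
\]

\emph{Step 2: the second term in (a).} Here $a^2=o((J/T)^\alpha)$ and $N\ge N_0\gg\log T$. Keep $\lambda$ as in Step 1. Put $L=\lfloor T/(8J)\rfloor$ and $\mathbf g_t=\sum_k\pi_k\omega_{t-k}$, with $\omega_t$ i.i.d.\ $N(0,I_N)$.

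The coordinates of $\mathbf g_t$ have unit variance and autocovariances $\varrho_k$ that vanish for $|k|\ge L$. Each coordinate of $\bar{\mathbf g}$ has variance at most $2L/T\le1/4$, so each coordinate of $\mathbf g_t-\bar{\mathbf g}$ has variance at least $1/4$. Chi-square tail bounds and a union bound show that, with probability tending to one, for all $t\in[T]$,
\[
\|\mathbf g_t\|^2\le2N,\qquad\|\mathbf g_{t+1}-\mathbf g_t\|^2\le4\pi^2N/L^2,\qquad\|M_\lambda(\mathbf g_t-\bar{\mathbf g})\|^2\ge N/8 .
\]
So the prior has mass $1-o(1)$ on $\cP_1$.

Apply Lemma \ref{l:chol} to $\Upsilon(t,s)=a^2\varrho_{t-s}$ with $\kappa=a^2$. The solution has the form $\beta(t,s)=\beta_{t-s}$ with $|\beta_k|\le2a^2$. Let the null be $x_t=\lambda+\eps_t$, where $\eps_t=e_t+\sum_{k=0}^L\beta_ke_{t-k}$. For $k\ge1$,
\[
\delta_4(k)\le Ca^2\,1\{k\le L\}\le o(1)(1+k)^{-\alpha},
\]
so this model lies in $\cP_0$. The null and the mixture are Gaussian, with the same mean and covariance. They therefore coincide.

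\emph{Step 3: the second term in (b).} Here $a=o(T^{-\alpha})$. Put $L=\lfloor T/8\rfloor$ and $g_t=\sin(\sum_k\pi_k\omega_{t-k})$, with scalar i.i.d.\ $N(0,1)$ variables $\omega_t$. Draw $\mathbf b\sim N(0,I_N)$ independently, and set
\[
\lambda=\mathbf 1+\mathbf b,\qquad\mathbf g_t=g_t\mathbf b .
\]
With probability tending to one, $N\le\|\lambda\|^2\le3N$, $\|\mathbf b\|^2\le2N$ and $(v^\top M_\lambda\mathbf b)^2\ge N/5$. The last claim holds because $N^{-1/2}v^\top M_\lambda\mathbf b\to_P-1/2$.

Moreover, $|g_t|\le1$, $E\sum_{t<T}|g_{t+1}-g_t|\le C$, and $E\,T^{-1}\sum_t(g_t-\bar g)^2\ge\frac34Eg_0^2$. By Markov's inequality there is an event of probability at least $c$ on which the variation of $g$ is at most $C$ and its sample variance is at least $c$. So the prior has mass at least $c$ on $\cP_1$.

Apply Lemma \ref{l:chol}, with band $T$ and $\kappa=3a$, to
\[
\Upsilon(t,s)=\{(1+ag_t)(1+ag_s)-1\}\,1\{|t-s|\le T\}.
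\]
Put $\eps_t=e_t+\sum_s\beta(t,s)e_s$. This is a stationary causal function of the innovations $(e_t,\omega_t)$. Given $\omega$, it is centred Gaussian with covariance at most $(1+3a)I$.

We bound $\delta_4(k)$ for $k\ge1$. Fix a unit vector $u$. Replacing $e_0$ changes $u^\top\eps_k$ by at most $Ca\,1\{k\le T\}$ in $L^4$. Replacing $\omega_0$ by $\omega_0'$ changes $\Upsilon$ by at most $CaT^{-1/2}|\omega_0-\omega_0'|$, and only at entries whose indices are both at most $2T$. By Lemma \ref{l:chol}, each of the $T+1$ coefficients $\beta(k,s)$ then changes by at most $CaT^{-1/2}2^{-k/T}|\omega_0-\omega_0'|$. The $u^\top e_s$ are independent standard normal, so the resulting change in $u^\top\eps_k$ is at most $Ca2^{-k/T}$ in $L^4$. Hence
\[
\delta_4(k)\le Ca\,2^{-k/T}\le CaT^\alpha(1+k)^{-\alpha}=o(1)(1+k)^{-\alpha}.
\]
The mixture over $\mathbf b$ of the null models $x_t=\lambda+\eps_t$ thus has mass $1-o(1)$ on $\cP_0$.

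Finally, condition on $\omega$ and integrate out $\mathbf b$. Under both mixtures, the $N$ series $(x_{it})_{t\in[T]}$ are i.i.d.\ Gaussian with mean $1$ and covariance $1\{t=s\}+(1+ag_t)(1+ag_s)$. The two mixtures therefore coincide.
\end{proof}

\setcounter{section}{0}
\renewcommand{\thesection}{B.\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

\bigskip\noindent{\Large\bf Appendix B}

\section{Proofs of the Technical Lemmas}

\begin{proof}[Proof of Lemma \ref{l:mom}]
Put $X_t=(a_t^\top\zeta_t)(b_t^\top\zeta_t)$ and $\mathsf P_s=E(\cdot\mid e_s,e_{s-1},\dots)-E(\cdot\mid e_{s-1},e_{s-2},\dots)$. Then $X_t-EX_t=\sum_{k\ge0}\mathsf P_{t-k}X_t$. Replacing $e_{t-k}$ by an independent copy and using the inequalities of Jensen and H\"older gives
\[
|\mathsf P_{t-k}X_t|_2\le2C_0\delta_4(k)\|a_t\|\|b_t\|.
\]
For fixed $k$ these terms are orthogonal in $t$. Since $\sum_k\delta_4(k)\le C$, the first claim follows.

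For the second, let $\Sigma_\eps=E(\eps_t\eps_t^\top)$. Then $\|\mathcal E_0\|_2^2\le m\|\Sigma_\eps\|_2+\|\mathcal E_0^\top\mathcal E_0-m\Sigma_\eps\|$. Use $\|\Sigma_\eps\|_2\le C_0^2$, and apply the first claim to each of the $N^2$ entries.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:couple}]
For $j\ge1$ and $t\in I_j$, define $\zeta_t^\circ$ by replacing $(e_s)_{s\le jp}$ with an independent copy, drawn afresh for each $j$. Different blocks then use disjoint sets of innovations, so they are i.i.d.

Let $t=jp+k$, $X=u^\top\zeta_t$ and $X_i=E(X\mid e_t,\dots,e_{t-i+1})$. The differences $X_{i+1}-X_i$ are orthogonal, and $|X_{i+1}-X_i|_2\le\delta_2(i)$ by Jensen's inequality. The variables $X$ and $u^\top\zeta_t^\circ$ are conditionally i.i.d.\ given $e_t,\dots,e_{t-k+1}$. Hence $|X-u^\top\zeta_t^\circ|_2^2=2|X-X_k|_2^2$, which gives \eqref{e:couple}.

Apply \eqref{e:couple} to the rows of $(\Lambda_t,I_N)$ and sum over the blocks. With $x_t^\circ=\Lambda_tf_t^\circ+\eps_t^\circ$, this gives
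\[
\sum_j\sum_{t\in I_j}E\|x_t-x_t^\circ\|^2\le2n\Big(N+\max_t\|\Lambda_t\|^2\Big)\sum_{i>\ell}i\,\delta_2^2(i)=2\pi\eta^2\Delta^2 .
\]
The laws $N(x,\eta^2I)$ and $N(x',\eta^2I)$ are within total variation distance $\|x-x'\|/(\eta\sqrt{2\pi})$. Condition on $(x,x^\circ)$ and use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:perm}]
Let $F\in\mathcal U$, and let $\sigma$ be a uniform permutation. Write $(n)_k=n(n-1)\cdots(n-k+1)$. Expand the square of $\sum_{i\ne j}A_{ij}F_{\sigma(i)\sigma(j)}$ according to whether the two index pairs share two, one or no indices. Because the row sums vanish, its expectation is
\[
\|A\|^2\|F\|^2\Big\{\frac2{(n)_2}+\frac4{(n)_3}+\frac4{(n)_4}\Big\}=\frac{2\|A\|^2\|F\|^2}{n(n-3)}.
\]
Take $F=\Pi\Gamma$, and note that $\Pi$ commutes with permutations. Given the data, each permuted $Z$ has second moment at most one. So a permuted $\cL$ is at least $x$ with conditional probability at most $(2\rt+1)/x^2$.

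If $\widehat p>\gamma$, then at least $\lfloor\gamma(B+1)\rfloor\ge\gamma(B+1)/2$ of the $B$ permuted values are at least $\cL$. Apply Markov's inequality on the event $\{\cL\ge x\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:disc}]
The first two inequalities in \eqref{e:signal} are immediate, since $K\preceq I-\mathbf 1\mathbf 1^\top/n$. For the third, put $\nu_t'=\mu_j$ for $jp<t\le(j+1)p$ and $j\in[n]$. Put $\nu_t'=\bar\mu$ on the remaining dates, of which there are at most $2T/n$.

On the $j$th of these intervals, $\|\nu_t-\mu_j\|$ is bounded both by $2\theta$ and by the variation of $\nu$ there. Hence
\[
T^{-1}\sum_t\|\nu_t-\nu_t'\|^2\le(2C_1+8)\theta^2/(nh).
\]
If $nh$ is large enough, dispersion and the triangle inequality give $n^{-1}\sum_j\|\mu_j-\bar\mu\|^2\ge c_1\theta^2/2$.

Now read indices modulo $n$. We have $\sum_j\|\mu_{j+1}-\mu_j\|\le C_2\theta/h$ with $C_2=C_1+2$. Put $\kappa=\min\{1/2,c_1/(32C_2)\}$, and assume $\kappa nh\ge1$. Let $b=\lceil\kappa nh\rceil\le2\kappa nh$ and $\widetilde\mu_j=b^{-1}\sum_{i=0}^{b-1}\mu_{j+i}$. Then
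\[
n^{-1}\sum_j\|\widetilde\mu_j-\mu_j\|^2\le\frac{2\theta b}n\cdot\frac{C_2\theta}h\le\frac{c_1\theta^2}8 ,
\]
and so $n^{-1}\sum_j\|\widetilde\mu_j-\bar\mu\|^2\ge c_1\theta^2/8$.

At a frequency $0<|k|\le n/2$, the Fourier multiplier $\phi_k$ of this moving average satisfies $|\phi_k|\le\min\{1,n/(2b|k|)\}\le\min\{1,1/(2\kappa h|k|)\}$. It follows that $w_k\ge2\kappa^2|\phi_k|^2$. By Parseval's identity,
\[
\sum_{i,j}K_{ij}\langle\mu_i,\mu_j\rangle\ge2\kappa^2\sum_j\|\widetilde\mu_j-\bar\mu\|^2\ge\kappa^2c_1n\theta^2/4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:quad}]
By shift invariance, assume $\mu_0=0$. Treat the $Y_j$ as vectors, and put $\mu_j'=EY_j=\mu_j+o(\theta)$ and $\Sigma_j=\Cov(Y_j)$. Since $\Sigma_j\preceq2\Cov(\chi_j)+2\Cov(\varrho_j)$ and $n\sqrt h\to\infty$, we have
\[
\kappa:=\max_j\|\Sigma_j\|=o(n\theta^2\sqrt h).
\]
Let $U=\langle A,\Gamma\rangle$. The diagonal of $A$ is zero, so \eqref{e:A} and \eqref{e:signal} give
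\[
EU=\sum_{i,j}A_{ij}\langle\mu_i',\mu_j'\rangle\ge(c-o(1))n\theta^2 .
\]
Put $a_i=\sum_jA_{ij}\mu_j'$. By independence and \eqref{e:A},
\[
\Var U=4\sum_ia_i^\top\Sigma_ia_i+2\sum_{i\ne j}A_{ij}^2\tr(\Sigma_i\Sigma_j)\le C\kappa n\theta^2+C\kappa^2/h=o(n^2\theta^4).
\]
Thus $U\ge cn\theta^2/2$ with probability tending to one.

Diagonal matrices are orthogonal to $\mathcal U$, so
\[
E\|\Pi\Gamma\|^2\le\sum_{i\ne j}E\langle Y_i,Y_j\rangle^2\le Cn^2(\theta^2+\kappa)^2 .
\]
Hence $n^{-1}\|A\|\|\Pi\Gamma\|=O_P(h^{-1/2}(\theta^2+\kappa))=o_P(n\theta^2)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:exp}]
Drop the superscript $\circ$, and absorb $\eta\xi_t$ into $\eps_t$. This preserves Assumption \ref{a:dep}. It also preserves Assumption \ref{a:weak}, because an $m\times N$ standard Gaussian matrix has spectral norm $O_P(\sqrt m+\sqrt N)$. Write $W=W_r$ and $D=D_r$.

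\emph{Step 1: block $0$.} Stack block $0$ as $\mathbf Y_0=F_0\Lambda^\top+E_0$, where $E_0$ has rows $(G_tf_t+\eps_t)^\top$. We have $F_0^\top F_0/m\to_PI$ and $\|E_0\|_2=o_P(\sqrt m\,\sL)$. Hence $s_r(\mathbf Y_0)\ge(1-o_P(1))\sqrt m\,\sL$. From $\mathbf Y_0^\top\mathbf Y_0W=mWD$ we obtain
\begin{equation}\label{e:W}
M_\Lambda W=M_\Lambda E_0^\top\mathbf Y_0W(mD)^{-1},\qquad\|M_\Lambda W\|_2\le\|E_0\|_2/s_r(\mathbf Y_0)\to_P0 .
\end{equation}
Let the columns of $U$ be an orthonormal basis of the column space of $\Lambda$. The singular values of $W^\top U$ tend to one in probability. Define
\[
\Psi=(W^\top\Lambda)^{-1}W^\top,\qquad Q=I-\Lambda\Psi .
\]
Then $\Psi\Lambda=I$, $Q\Lambda=0$ and $Q-M_\Lambda=-U(W^\top U)^{-1}W^\top M_\Lambda$. So, with probability tending to one,
\begin{equation}\label{e:Q}
\|\Psi\|_2\le2/\sL,\qquad\|Q-M_\Lambda\|_2\le2\|M_\Lambda W\|_2 .
\end{equation}

Put $u_t=\Psi y_t=f_t+\Psi(G_tf_t+\eps_t)$. Then $u_t=Hz_t$ with $H=(W^\top\Lambda)^{-1}D^{1/2}$. Since $\Av_0[z_tz_t^\top]=I$,
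\[
HH^\top=m^{-1}(F_0+E_0\Psi^\top)^\top(F_0+E_0\Psi^\top)\to_PI .
\]
Let $\Xi$ be the orthogonal polar factor of $H$, so that $\|H-\Xi\|\to_P0$. As $y_t=\Lambda u_t+Q(G_tf_t+\eps_t)$, we have the exact formula
\begin{equation}\label{e:R}
R_j^{(r)}=\Lambda H-WD^{1/2}+Q\,\Av_j[(G_tf_t+\eps_t)u_t^\top]\,\widehat\Sigma_j^{-1}H,\qquad\widehat\Sigma_j=\Av_j[u_tu_t^\top].
\end{equation}

From now on, condition on block $0$. For a nonrandom sequence $\epsilon\to0$, we may assume that \eqref{e:Q} holds and that
\[
\|Q-M_\Lambda\|_2+\|H-\Xi\|+m^{-1/2}+(1+\theta+\sqrt{N/m})/\sL\le\epsilon .
\]

\emph{Step 2: the noise term.} Let $u_t^0=f_t+\Psi\eps_t$, $\widehat\Sigma_j^0=\Av_j[u_t^0u_t^{0\top}]$ and $\Sigma^0=E\widehat\Sigma_j^0=I+O(1/\sL)$. Define
\[
\Omega_j=\big\{\|\widehat\Sigma_j^0-\Sigma^0\|\le1/8,\ \|\Av_j[f_tf_t^\top]-I\|\le1\big\}.
\]
By Lemma \ref{l:mom}, $E\|\widehat\Sigma^0_j-\Sigma^0\|^2\le C/m$ and $P(\Omega_j^c)\le C/m$. On $\Omega_j$ we have $\Av_j\|u_t-u_t^0\|^2\le C\theta^2/\sL^2$. Hence, on $\Omega_j$, both $\widehat\Sigma_j$ and $\widehat\Sigma_j^0$ have inverses of spectral norm at most $2$, and
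\begin{equation}\label{e:inv}
\|\widehat\Sigma_j-\widehat\Sigma_j^0\|+\|\widehat\Sigma_j^{-1}-(\widehat\Sigma_j^0)^{-1}\|\le C\theta/\sL .
\end{equation}

Put
\[
B_j=V^\top Q\,\Av_j[\eps_tu_t^{0\top}],\qquad X_j=1_{\Omega_j}B_j(\widehat\Sigma_j^0)^{-1}H,\qquad\chi_j=X_j-EX_j .
\]
The $X_j$ are i.i.d. Assumption \ref{a:dep} gives $\|EB_j\|\le C$. For a $d\times r$ matrix $\Theta$ with $\|\Theta\|=1$,
\[
\big|\langle\Theta,X_j-(EB_j)(\Sigma^0)^{-1}H\rangle\big|\le C\big(\|\Theta^\top(B_j-EB_j)\|+\|\widehat\Sigma_j^0-\Sigma^0\|+1_{\Omega_j^c}\big).
\]
The matrix $\Theta^\top B_j$ is $r\times r$, and $\|QV\Theta\|$ is bounded. By Lemma \ref{l:mom}, the right side has second moment at most $C/m$. This proves $\Cov(\operatorname{vec}\chi_j)\preceq Cm^{-1}I$. The same lemma gives $|B_j|_2\le C(1+\sqrt{d/m})$.

\emph{Step 3: the remainder.} Set $\mu_0=V^\top(\Lambda H-WD^{1/2})+EX_1$ and $\bar G_j=\Av_j[G_t]$. By \eqref{e:R}, the stated expansion holds on $\bigcap_j\Omega_j$ with $\varrho_j=\varrho_{j1}+\varrho_{j2}+\varrho_{j3}$, where
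\begin{align*}
\varrho_{j1}&=1_{\Omega_j}V^\top Q\big\{\Av_j[G_t(f_tf_t^\top-I)]+\Av_j[G_tf_t(u_t-f_t)^\top]+\bar G_j(I-\widehat\Sigma_j)\big\}\widehat\Sigma_j^{-1}H,\\
\varrho_{j2}&=1_{\Omega_j}\big\{V^\top Q\,\Av_j[\eps_tf_t^\top G_t^\top\Psi^\top]\,\widehat\Sigma_j^{-1}+B_j\big(\widehat\Sigma_j^{-1}-(\widehat\Sigma_j^0)^{-1}\big)\big\}H,\\
\varrho_{j3}&=1_{\Omega_j}V^\top Q\bar G_jH-V^\top M_\Lambda\bar G_j\Xi .
\end{align*}
Given block $0$, these variables and $\chi_j$ depend only on block $j$.

Consider the three terms in braces in $\varrho_{j1}$. The first has $L^2$ norm at most $C\theta/\sqrt m$, by Lemma \ref{l:mom} applied to each entry. The second has $L^2$ norm at most $C\theta(1+\theta)/\sL$, because $|u_t-f_t|_4\le C(1+\theta)/\sL$. On $\Omega_j$ the third has $L^2$ norm at most $C\epsilon\theta$, by \eqref{e:inv}.

In $\varrho_{j2}$, the $dr$ entries of $V^\top Q\,\Av_j[\eps_tf_t^\top G_t^\top\Psi^\top]$ have mean zero. By Lemma \ref{l:mom}, each has variance at most $C\theta^2/(m\sL^2)$. Together with \eqref{e:inv}, this gives
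\[
|\varrho_{j2}|_2\le C(\theta/\sL)(1+\sqrt{d/m})\le C\epsilon\theta .
\]
Finally, $|\varrho_{j3}|_2\le C\theta\{\epsilon+P(\Omega_j^c)^{1/2}\}\le C\epsilon\theta$. Thus $|\varrho_j|_2\le C\epsilon\theta$ for all $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chol}]
For $t-s>L$ both sides of the required identity vanish. For $0\le t-s\le L$ it reads $\beta=\mathcal F(\beta)$, where
\[
\mathcal F(\beta)(t,s)=\frac{\Upsilon(t,s)-\sum_u\beta(t,u)\beta(s,u)}{1+1\{t=s\}}.
\]
The sum has at most $L+1$ terms. On the ball $\|\beta\|_\infty\le2\kappa$ we have $\|\mathcal F(\beta)\|_\infty\le\kappa+4(L+1)\kappa^2\le2\kappa$. On this ball $\mathcal F$ has Lipschitz constant at most $4(L+1)\kappa\le1/2$. So there is a unique fixed point. Iterating from zero shows measurability, shift invariance and causality.

Let $d(t)=\sup_{u\ge t,\,s}|\beta(u,s)-\beta'(u,s)|$. The contraction property gives $d(t)\le2\epsilon$ for all $t$. Row $u$ of $\mathcal F(\beta)$ involves only rows $u-L,\dots,u$ of $\beta$. Hence $d(t)\le d(t-L)/2$ for $t>t_0$. Iterating this inequality gives the stated bound.
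\end{proof}

\end{document}
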